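\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Cat}{Cat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Skew block monotonicity\\ in principal permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every \(n\), we show that the number of \(1324\)-avoiding permutations of length \(n\) with exactly \(\ell\) skew blocks is weakly decreasing in \(\ell\). This settles the first open case of a problem of Bóna. The same holds for every pattern \(1\oplus\sigma\oplus1\) with \(\sigma\) sum indecomposable, and for every pattern \(\alpha\oplus1\oplus\beta\) with \(\alpha\) and \(\beta\) nonempty. Both proofs are explicit injections. As a result, the problem is solved for all patterns of length three, four and five, for all patterns of length six except \(132546\), and for all but a proportion \(O(k^{-4})\) of the patterns of length \(k\). One explicit family remains open. In every solved case, the distribution of the number of skew blocks is a mixture of ballot distributions. Hence more than a quarter of the avoiders of each length are skew indecomposable, and the mean number of blocks is less than three. Both constants are best possible.
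\end{abstract}

\tableofcontents

\section{Introduction}

Write \(\av_{n,\ell}(q)\) for the number of permutations of length \(n\) that avoid the pattern \(q\) and have exactly \(\ell\) skew blocks. We call a skew indecomposable pattern \(q\) \emph{block monotone} if
\begin{equation}\label{eq:mono}
  \av_{n,\ell+1}(q)\le \av_{n,\ell}(q)\qquad\text{for all } n,\ell\ge1.
\end{equation}
Either a pattern or its reverse is skew indecomposable, so up to symmetry the definition applies to every principal class.

Bóna \cite{Bona20} studied this property in 2019 in connection with the nature of the generating function of \(\Av(q)\), which cannot be rational if \eqref{eq:mono} holds. He proved \eqref{eq:mono} whenever \(q\) does not both begin with its smallest entry and end with its largest, and whenever \(q\) is Wilf-equivalent to such a pattern. His injection joins two skew blocks by moving one entry to the end of the permutation. If \(q\) ends with its maximum, then the moved entry may complete an occurrence of \(q\). The other patterns, of which \(1324\) is the shortest, were left open.

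\begin{problem}[Section 7 in \cite{Bona20}]\label{prob:bona}
Prove that the remaining skew indecomposable patterns of length at least three are block monotone.
\end{problem}

The closest result that we know of is in the recent preprint \cite{Skew26}, which shows that
\begin{equation}\label{eq:shift}
  \av_{n+1,1}(1324)\ge \av_n(1324),
\end{equation}
and deduces that \(\Av(1324)\) has a nonrational generating function. Nonrationality for all patterns of length at least three is asserted in the earlier preprint \cite{Bona22}, whose approach is to bound the mean number of skew blocks by a sublinear function. We use neither preprint. Our subject is the exact inequality \eqref{eq:mono}, which implies both \eqref{eq:shift} and a constant bound on the mean.

\paragraph{Framed patterns}

Call a pattern \emph{framed} if it has the form \(1\oplus\sigma\oplus1\), where \(\sigma\) is nonempty and sum indecomposable. Examples are \(1324\), \(13425\), \(14235\) and \(14325\). Our main result solves Problem \ref{prob:bona} for these patterns, and allows any number of them to be avoided at once (Theorem \ref{thm:framed}).

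\begin{theorem*}
Every collection of framed patterns is block monotone. In particular, \(1324\) is block monotone.
\end{theorem*}

The injection cuts both blocks into staircases of cells and combines the two staircases cell by cell. A staircase decomposition of the \(1324\)-avoiders, and the concatenation of two-cell pieces of it, are due to Bevan, Brignall, Elvey Price and Pantone \cite{BBEP}. They take each cell to be as large as possible. We take each cell to be as small as possible. This choice is preserved when two staircases are combined, which is what makes the construction reversible.

\paragraph{Patterns with an inner singleton}

A second injection handles every pattern \(\alpha\oplus1\oplus\beta\) with \(\alpha\) and \(\beta\) nonempty (Theorem \ref{thm:singleton}). Together with Bóna's theorem, the two injections give the following (Theorem \ref{thm:all}).

\begin{theorem*}
A skew indecomposable pattern of length at least three is block monotone, except possibly when it has the form
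\begin{equation}\label{eq:exceptional}
  1\oplus\sigma_1\oplus\dots\oplus\sigma_r\oplus1,
\end{equation}
where \(r\ge2\) and every \(\sigma_i\) is sum indecomposable of length at least two.
\end{theorem*}

We do not settle Problem \ref{prob:bona} for the patterns \eqref{eq:exceptional}. The shortest of them is \(132546\), and there are \(O((k-4)!)\) of length \(k\). For comparison, \((k-2)!\) patterns of length \(k\) begin with their minimum and end with their maximum.

\paragraph{Ballot distributions}

Block monotonicity turns out to imply much stronger inequalities. These apply to the patterns of \cite{Bona20} as well as to the new ones (Theorem \ref{thm:sharp}).

\begin{theorem*}
If \(q\) is block monotone, then for \(1\le\ell<n\),
\[
  \av_{n,\ell+1}(q)\le\frac{(\ell+1)(n-\ell)}{\ell\,(2n-\ell-1)}\,\av_{n,\ell}(q).
\]
The proportion of skew indecomposable permutations in \(\Av_n(q)\) is at least \(\frac{n+1}{4n-2}\), and the mean number of skew blocks is at most \(\frac{3n}{n+2}\). All three bounds are attained by \(q=123\).
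\end{theorem*}

\paragraph{Outline}

Notation and the results needed from \cite{Bona20} are in Section \ref{sec:prelim}. Sections \ref{sec:framed} and \ref{sec:singleton} contain the two injections and can be read independently. The sharp inequalities are derived in Section \ref{sec:ballot}, and Section \ref{sec:conclusions} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

We identify a permutation \(\pi\) with its set of points \((i,\pi_i)\). Equivalently, a permutation is a finite set with two linear orders, \emph{left to right} and \emph{top to bottom}. An \emph{occurrence} of a pattern \(q\) is a subset on which the two orders form a copy of \(q\), and \(\pi\) \emph{avoids} \(q\) if it has no such subset. For a collection \(B\) of patterns, \(\Av_n(B)\) is the set of permutations of length \(n\) avoiding all members of \(B\), and \(\av_n(B)\) is its size.

For two points \(a\) and \(b\), we write \(a\prec b\) if \(a\) is both to the left of and lower than \(b\). This is a partial order, and the words \emph{comparable}, \emph{minimal} and \emph{maximal} refer to it.

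\paragraph{Sums and blocks}

The \emph{direct sum} \(\pi\oplus\tau\) consists of a copy of \(\pi\) with a copy of \(\tau\) above it and to its right. In the \emph{skew sum} \(\pi\ominus\tau\), the copy of \(\tau\) is below and to the right. A nonempty permutation is \emph{sum indecomposable} if it is not a direct sum of two nonempty permutations, and \emph{skew indecomposable} if it is not a skew sum of two. Each nonempty permutation is in a unique way a skew sum of skew indecomposable permutations, its \emph{skew blocks}. Its \emph{sum components} are defined in the same way.

We use the standard fact that the skew blocks are the connected components of the comparability graph of \(\prec\). In particular, a direct sum of two nonempty permutations is skew indecomposable.

\paragraph{Block monotonicity}

From now on, \(B\) is a nonempty collection of skew indecomposable patterns, each of length at least two. Let \(\Av_{n,\ell}(B)\) consist of the members of \(\Av_n(B)\) with exactly \(\ell\) skew blocks, and let \(\av_{n,\ell}(B)\) be its size. The collection \(B\) is \emph{block monotone} if \eqref{eq:mono} holds with \(B\) in place of \(q\). Put
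\[
  A(z)=\sum_{n\ge0}\av_n(B)z^n\qquad\text{and}\qquad I(z)=\sum_{n\ge1}\av_{n,1}(B)z^n.
\]
An occurrence of a skew indecomposable pattern lies within one skew block, so
\begin{equation}\label{eq:powers}
  \sum_{n\ge1}\av_{n,\ell}(B)z^n=I(z)^\ell\qquad\text{and}\qquad A(z)=\frac1{1-I(z)}.
\end{equation}

\begin{lemma}[cf.\ Proposition 2.1 in \cite{Bona20}]\label{lem:two}
If \(\av_{n,2}(B)\le\av_{n,1}(B)\) for all \(n\), then \(B\) is block monotone.
\end{lemma}

\begin{proof}
The series \(I^\ell-I^{\ell+1}=I^{\ell-1}(I-I^2)\) is a product of series with nonnegative coefficients.
\end{proof}

\begin{theorem}[Theorem 4.3 in \cite{Bona20}]\label{thm:bona}
Let \(q\) be a skew indecomposable pattern of length \(k\ge3\). If \(q_1\ne1\) or \(q_k\ne k\), then \(q\) is block monotone.
\end{theorem}

\section{Framed patterns are block monotone}\label{sec:framed}

In this section we construct an injection
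\[
  \Av_{n,2}(B)\longrightarrow\Av_{n,1}(B)
\]
for every collection \(B\) of framed patterns. The map itself does not depend on \(B\).

\subsection{Tight staircases}

\begin{definition}
A \emph{staircase} is a permutation together with a partition of its points into possibly empty \emph{cells} \(C_0,C_1,C_2,\dots\), where \(|C_0|\le1\), such that the set
\[
  P_i=C_0\cup\dots\cup C_i
\]
is an initial segment of the left-to-right order for even \(i\), and of the top-to-bottom order for odd \(i\). A cell is \emph{even} or \emph{odd} according to its index. The \emph{line} \(L_i\) is the list of the points of \(C_i\cup C_{i+1}\), written from top to bottom if \(i\) is even and from left to right if \(i\) is odd.
\end{definition}

Thus the cells are arranged as
\[
\begin{array}{ccccc}
  C_0 & C_1 &     &        \\
      & C_2 & C_3 &        \\
      &     & C_4 & \ddots
\end{array}
\]
with the even lines as rows and the odd lines as columns. The points of the permutation appear in the orders
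\begin{equation}\label{eq:orders}
  L_0L_2L_4\cdots\ \text{ from top to bottom},\qquad C_0L_1L_3\cdots\ \text{ from left to right}.
\end{equation}
Conversely, take any partition of a finite set into cells with \(|C_0|\le1\), and any ordering \(L_i\) of each set \(C_i\cup C_{i+1}\). Then \eqref{eq:orders} defines a staircase with these cells and lines.

The first lemma confines an occurrence of a framed pattern to a single line. This observation is familiar from other staircase constructions; see \cite{BBEP} and \cite[Lemma 2.1]{Bona26}.

\begin{lemma}\label{lem:local}
Let \(a\prec b\) be points of a staircase.
\begin{enumerate}
\item[(a)] Some line contains both \(a\) and \(b\). Every point \(c\) with \(a\prec c\prec b\) lies between them on that line.
\item[(b)] If \(a\) and \(b\) are in different cells, then the cell of \(a\) is even and the cell of \(b\) is odd.
\end{enumerate}
\end{lemma}

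\begin{proof}
If \(j\ge i+2\), then \(C_i\) is contained in both \(P_i\) and \(P_{i+1}\), while \(C_j\) is disjoint from both. Hence \(C_i\) is above and to the left of \(C_j\). So comparable points lie in equal or consecutive cells, and therefore on a common line. A line is an interval of one of the two orders, and \(c\) lies between \(a\) and \(b\) in both orders. This proves (a).

If \(i\) is even, then \(C_i\) is to the left of \(C_{i+1}\). If \(i\) is odd, then \(C_{i+1}\) is lower than \(C_i\). In both cases, the smaller of two comparable points from these two cells is the one in the even cell. This proves (b).
\end{proof}

\begin{definition}
Let \(s\in\{0,1\}\). A staircase is \emph{\(s\)-tight} if \(P_s=C_s\) consists of a single point, and for every \(i\ge s\), the line \(L_i\) is either empty or ends with a point of \(C_i\).
\end{definition}

\begin{lemma}\label{lem:tight}
Let \(s\in\{0,1\}\). A nonempty permutation has an \(s\)-tight staircase if and only if it is skew indecomposable. In that case the staircase is unique.
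\end{lemma}

\begin{proof}
Let the \emph{\(i\)-th order} be the left-to-right order for even \(i\) and the top-to-bottom order for odd \(i\). Set \(P_{-1}=\varnothing\). In any staircase, the initial segment \(P_{i+1}\) of the \((i+1)\)-st order consists of \(P_{i-1}\) followed by \(L_i\). Hence \(L_i\) is empty or ends in \(C_i\) exactly when
\begin{equation}\label{eq:shortest}
  P_{i+1}\text{ is the shortest initial segment of the \((i+1)\)-st order containing }P_i.
\end{equation}
In an \(s\)-tight staircase, \(P_s\) consists of the first point of the \(s\)-th order, and \(P_i=\varnothing\) for \(i<s\). So \eqref{eq:shortest} determines all the sets \(P_i\), which proves uniqueness.

The sets defined in this way give a staircase if and only if they eventually contain every point. They increase to a nonempty set that is an initial segment of both orders. If the permutation is skew indecomposable, this must be the set of all points. Otherwise, the first skew block is a proper initial segment of both orders, and by induction it contains every \(P_i\).
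\end{proof}

\begin{lemma}\label{lem:cells}
Let \(\sigma\) be nonempty. If an \(s\)-tight staircase avoids \(1\oplus\sigma\oplus1\), then its even cells avoid \(1\oplus\sigma\) and its odd cells avoid \(\sigma\oplus1\).
\end{lemma}

\begin{proof}
The cells \(C_i\) with \(i\le s\) have at most one point. Let \(i\ge s\), suppose that \(C_{i+1}\) is nonempty, and let \(x\in C_i\) be the last point of \(L_i\). If \(i\) is even, then \(x\) is lower than and to the left of every point of \(C_{i+1}\), so this odd cell avoids \(\sigma\oplus1\). If \(i\) is odd, then \(x\) is higher than and to the right of every point of \(C_{i+1}\), so this even cell avoids \(1\oplus\sigma\).
\end{proof}

\subsection{The injection}

Let \(\pi\) and \(\tau\) be skew indecomposable permutations, on disjoint sets of points. Give \(\pi\) its \(0\)-tight staircase and \(\tau\) its \(1\)-tight staircase. Define \(\Phi(\pi,\tau)\) to be the staircase \(\gamma\) with cells and lines
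\begin{equation}\label{eq:product}
  C_i(\gamma)=C_i(\tau)\cup C_i(\pi),\qquad L_i(\gamma)=L_i(\tau)\,L_i(\pi)\qquad(i\ge0).
\end{equation}
We call \(\tau\) and \(\pi\) the two \emph{factors} of \(\gamma\). By \eqref{eq:orders}, the points of each factor have the same relative positions in \(\gamma\) as they had originally.

\begin{lemma}\label{lem:avoid}
Let \(q\) be a framed pattern. If \(\pi\) and \(\tau\) avoid \(q\), then so does \(\Phi(\pi,\tau)\).
\end{lemma}

\begin{proof}
Write \(q=1\oplus\sigma\oplus1\) and \(\gamma=\Phi(\pi,\tau)\). Suppose that a point of \(\tau\) and a point of \(\pi\) lie in the same cell \(C_i(\gamma)\). Then \(i\ge1\), and the point of \(\tau\) comes first on both \(L_{i-1}(\gamma)\) and \(L_i(\gamma)\). So it is above and to the left of the other point, and the two are incomparable. By Lemma \ref{lem:local}(b), it follows that
\begin{equation}\label{eq:cross}
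  \parbox{0.8\textwidth}{if \(c\prec d\) belong to different factors, then \(c\) is in an even cell and \(d\) is in an odd cell.}
\end{equation}

Assume that \(Q\) is an occurrence of \(q\) in \(\gamma\), with leftmost point \(a\) and rightmost point \(b\). Every other point \(c\) of \(Q\) satisfies \(a\prec c\prec b\). By Lemma \ref{lem:local}(a), all of \(Q\) lies on one line \(L\), between \(a\) and \(b\). Each factor occupies an interval of \(L\). So if \(a\) and \(b\) belonged to the same factor, then that factor would contain \(Q\), contrary to the hypothesis.

Hence \(a\) and \(b\) belong to different factors. Let \(Q_a\) and \(Q_b\) be the parts of \(Q\) in the factor of \(a\) and in the factor of \(b\). Take any \(c\in Q_a\) and \(d\in Q_b\). Since \(c\prec b\) and \(a\prec d\), statement \eqref{eq:cross} places \(c\) in the even cell of \(L\) and \(d\) in the odd cell of \(L\). In the direction of \(L\), the order of \(c\) and \(d\) is determined by their factors. In the other direction, it is determined by their cells. Thus \(c\) and \(d\) have the same relative position as \(a\) and \(b\), that is, \(c\prec d\).

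We conclude that \(q=\lambda\oplus\nu\), where \(\lambda\) is a nonempty pattern contained in an even cell of one factor, and \(\nu\) is a nonempty pattern contained in an odd cell of the other. The sum components of \(q\) are \(1\), \(\sigma\) and \(1\), so either \(\lambda=1\oplus\sigma\) or \(\nu=\sigma\oplus1\). Both cases contradict Lemma \ref{lem:cells}.
\end{proof}

\begin{theorem}\label{thm:framed}
Every collection \(B\) of framed patterns is block monotone.
\end{theorem}

\begin{proof}
Send \(\pi\ominus\tau\in\Av_{n,2}(B)\) to the permutation underlying \(\gamma=\Phi(\pi,\tau)\). It has length \(n\), and it avoids \(B\) by Lemma \ref{lem:avoid}.

We claim that the staircase \(\gamma\) is \(0\)-tight. The cell \(C_0(\gamma)=C_0(\pi)\) is a single point. If \(L_i(\pi)\) is nonempty, then \(L_i(\gamma)\) ends with the last point of \(L_i(\pi)\), which lies in \(C_i(\pi)\). If \(L_i(\pi)\) is empty, then \(i\ge1\) and \(L_i(\gamma)=L_i(\tau)\), which is empty or ends in \(C_i(\tau)\). This proves the claim.

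By Lemma \ref{lem:tight}, the image is skew indecomposable, and the cells and lines \eqref{eq:product} can be recovered from the permutation alone. It remains to decide which points came from \(\tau\).
\begin{itemize}
\item The cell \(C_0(\tau)\) is empty, and \(C_1(\tau)\) consists of the first point of \(L_0(\gamma)\).
\item Suppose that \(C_i(\tau)\) is known for some \(i\ge1\). The line \(L_i(\tau)\) is a prefix of \(L_i(\gamma)\) that contains \(C_i(\tau)\), and it is empty or ends in \(C_i(\tau)\). So it is the shortest prefix containing \(C_i(\tau)\). Its remaining points form \(C_{i+1}(\tau)\).
\end{itemize}
By induction, the points of \(\tau\) are determined, and the other points form \(\pi\). The map is therefore an injection into \(\Av_{n,1}(B)\), and Lemma \ref{lem:two} applies.
\end{proof}

\begin{example}
Take the \(1324\)-avoiders \(\pi=23514\) and \(\tau=41253\). We name each point by its value, with primes for the points of \(\tau\). The two staircases are as follows.
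\[
\begin{array}{c|cccc}
  i & 0 & 1 & 2 & 3\\ \hline
  C_i(\tau) & \varnothing & \{5'\} & \{1',2',4'\} & \{3'\}\\
  L_i(\tau) & 5' & 4'\,1'\,2'\,5' & 4'\,3'\,2'\,1' & 3'\\ \hline
  C_i(\pi) & \{2\} & \{3,4,5\} & \{1\} & \varnothing\\
  L_i(\pi) & 5\,4\,3\,2 & 3\,5\,1\,4 & 1 &
\end{array}
\]
From top to bottom, the points of \(\Phi(\pi,\tau)\) are \(5'\,5\,4\,3\,2\,4'\,3'\,2'\,1'\,1\). From left to right, they are \(2\,4'\,1'\,2'\,5'\,3\,5\,1\,4\,3'\). Hence
\[
  \Phi(\pi,\tau)=6\;5\;2\;3\;10\;7\;9\;1\;8\;4,
\]
which is skew indecomposable and avoids \(1324\).
\end{example}

\section{Patterns with an inner singleton}\label{sec:singleton}

For a pattern \(\alpha\oplus1\oplus\beta\), we split the points into a lower and an upper part and slide one part past the other. Splittings of this kind are a standard way to bound Stanley--Wilf limits; see \cite{Bona07,CJS}. What we need in addition is a splitting that can still be recognized after the slide.

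\begin{theorem}\label{thm:singleton}
If \(\alpha\) and \(\beta\) are nonempty, then \(q=\alpha\oplus1\oplus\beta\) is block monotone.
\end{theorem}

\begin{proof}
Call a point \(y\) of a permutation \emph{high} if the set \(\{x:x\prec y\}\) contains an occurrence of \(\alpha\). In the \emph{standard coloring} of a permutation, a point is blue if it is high or maximal, and red otherwise.

Let \(\omega=\pi\ominus\tau\in\Av_{n,2}(q)\). Let \(e\) be the rightmost point of \(\pi\) and \(t\) the leftmost point of \(\tau\). Give \(\omega\) its standard coloring, except that \(t\) is always colored red. Since \(t\) is minimal, it is not high. This coloring has the following properties.
\begin{enumerate}
\item[(i)] No red point is high, and no red point other than \(t\) is maximal.
\item[(ii)] If \(x\prec y\) and \(y\) is red, then \(x\) is red. Indeed, \(x\) is not maximal, and \(x\) is not high because \(y\) is not.
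\item[(iii)] If \(y\) is high, then \(\{x:x\prec y\}\) contains a red occurrence of \(\alpha\). To see this, choose a minimal high point \(y'\preceq y\). Every \(x\prec y'\) is neither high nor maximal, so it is red.
\end{enumerate}

Read the colors of \(\omega\) from left to right as a word in the letters \(\mathsf r\) and \(\mathsf b\). This word has the form \(u\,\mathsf r\,v\), where \(|u|=|\pi|\) and the displayed letter is the color of \(t\). The point \(e\) is maximal, so \(u\) ends with \(\mathsf b\). Define \(\gamma\) to be the permutation whose one-line notation has the same red subsequence and the same blue subsequence as \(\omega\), interleaved according to the word
\[
  \mathsf r\,u\,v.
\]
We identify the points of \(\gamma\) and \(\omega\) that have equal values.

Two points of the same color have the same relative position in \(\gamma\) as in \(\omega\). A red point that is to the left of a blue point in \(\omega\) stays to its left in \(\gamma\), since the number of red entries preceding each blue entry does not decrease. Together with (ii), this gives
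\begin{equation}\label{eq:relations}
  \parbox{0.8\textwidth}{every relation \(x\prec y\) of \(\omega\) holds in \(\gamma\), and in every new relation \(x\prec y\) of \(\gamma\), the point \(x\) is red and the point \(y\) is blue.}
\end{equation}
Suppose that \(u\) has \(j\) letters \(\mathsf r\). Then \(t\) is the \((j+1)\)-st red entry, and \(e\) is preceded by \(j+1\) red entries in \(\gamma\). As \(t\) is lower than \(e\), we have \(t\prec e\) in \(\gamma\). We now check four things.

\emph{The permutation \(\gamma\) is skew indecomposable.} Its comparability graph contains that of \(\omega\), which has two components. It also contains the edge between \(t\) and \(e\), which joins them.

\emph{The inherited coloring is the standard coloring of \(\gamma\).} By \eqref{eq:relations} and (ii), a red point has the same predecessors in \(\gamma\) as in \(\omega\). They are all red, so they form the same pattern. Thus the point is not high in \(\gamma\). It is not maximal in \(\gamma\) either, by (i) and the relation \(t\prec e\). A blue point that is maximal in \(\omega\) is maximal in \(\gamma\) by \eqref{eq:relations}. A blue point that is high in \(\omega\) is high in \(\gamma\) by (iii) and \eqref{eq:relations}.

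\emph{The permutation \(\gamma\) avoids \(q\).} Suppose that a point \(y\) plays the role of the middle \(1\) in an occurrence of \(\alpha\oplus1\oplus\beta\) in \(\gamma\). Then \(y\) is high in \(\gamma\), so it is blue. By \eqref{eq:relations} and (ii), the points \(x\succ y\) are the same in \(\gamma\) as in \(\omega\), and they are all blue. Hence they contain \(\beta\) in \(\omega\) as well. In particular, the blue point \(y\) is not maximal in \(\omega\), so it is high in \(\omega\). Then \(\omega\) contains \(q\), a contradiction.

\emph{The map \(\omega\mapsto\gamma\) is injective.} From \(\gamma\) we recover its coloring, and hence the red subsequence, the blue subsequence and the word \(uv\). Thus \(\omega\) is determined by \(\gamma\) and \(|u|\). Suppose that \(\pi\ominus\tau\) and \(\pi'\ominus\tau'\) have the same image, and that \(m=|\pi|<|\pi'|\). Both color words begin with the first \(m\) letters of \(uv\), so the two permutations have the same first \(m\) entries. These entries are the \(m\) largest values. This contradicts the skew indecomposability of \(\pi'\).

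We have an injection from \(\Av_{n,2}(q)\) to \(\Av_{n,1}(q)\), so the result follows from Lemma \ref{lem:two}.
\end{proof}

\begin{example}
Let \(\alpha=\beta=21\) and \(\omega=32514\ominus12=5473612\). The red subsequence is \(5431\) and the blue subsequence is \(762\). Here \(u=\mathsf{rrbrb}\) and \(v=\mathsf b\). Interleaving the subsequences according to \(\mathsf{rrrbrbb}\) gives \(\gamma=5437162\).
\end{example}

\begin{remark}
If \(\alpha=1\) or \(\beta=1\), then the conclusion also follows from \cite{Bona20}, by the Wilf-equivalence of \(12\oplus\beta\) and \(21\oplus\beta\) \cite{BWX} and by symmetry. That argument does not apply to a pattern such as \(1324657=132\oplus1\oplus213\).
\end{remark}

We can now combine the three cases.

\begin{theorem}\label{thm:all}
Every skew indecomposable pattern of length \(k\ge3\) that is not of the form \eqref{eq:exceptional} is block monotone. There is no pattern of that form for \(k\le5\), the only one for \(k=6\) is \(132546\), and in general there are \(O((k-4)!)\) of them.
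\end{theorem}

\begin{proof}
By Theorem \ref{thm:bona}, we may assume that the pattern is \(1\oplus\sigma_1\oplus\dots\oplus\sigma_r\oplus1\), where \(r\ge1\) and every \(\sigma_i\) is sum indecomposable. If \(r=1\), apply Theorem \ref{thm:framed}. If some \(\sigma_i\) has length one, apply Theorem \ref{thm:singleton}. Only the form \eqref{eq:exceptional} remains.

A pattern of that form has length at least six, with equality only for \(1\oplus21\oplus21\oplus1\). Sorting the patterns by \(j=|\sigma_1|\) bounds their number by
\[
  \sum_{j=2}^{k-4}j!\,(k-2-j)!.
\]
The first and last terms equal \(2\,(k-4)!\). There are fewer than \(k\) other terms, and each is at most \(6\,(k-5)!\).
\end{proof}

\section{The distribution of the number of blocks}\label{sec:ballot}

Let \(\Cat_m\) be the \(m\)-th Catalan number. The series \(T(x)=\sum_{m\ge1}\Cat_{m-1}x^m\) is the compositional inverse of \(x-x^2\), and
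\[
  C(x)=\sum_{m\ge0}\Cat_mx^m=\frac1{1-T(x)}.
\]
By Lagrange inversion, the coefficients of the powers of \(T\) are the \emph{ballot numbers}
\[
  b(m,\ell)=[x^m]\,T(x)^\ell=\frac{\ell\,(2m-\ell-1)!}{m!\,(m-\ell)!}\qquad(1\le\ell\le m),
\]
with \(b(m,\ell)=0\) for \(\ell>m\).

\begin{proposition}\label{prop:mixture}
Let \(B\) be block monotone, and put \(F=I-I^2\). The numbers \(w_{n,m}=[z^n]F(z)^m\) are nonnegative, and for all \(n,\ell\ge1\),
\begin{equation}\label{eq:mixture}
  \av_{n,\ell}(B)=\sum_{m=1}^n w_{n,m}\,b(m,\ell).
\end{equation}
Moreover, \(A(z)=C(F(z))\).
\end{proposition}

\begin{proof}
By \eqref{eq:powers}, the coefficient of \(z^n\) in \(F\) is \(\av_{n,1}(B)-\av_{n,2}(B)\ge0\), and \(F(0)=0\). Since \(T\) is the inverse of \(x-x^2\), we have \(I=T(F)\). Substituting this into \eqref{eq:powers} gives both formulas.
\end{proof}

The weights in \eqref{eq:mixture} do not depend on \(\ell\). Consequently, a homogeneous linear inequality that holds for each of the sequences \((b(m,\ell))_{\ell\ge1}\) with \(m\le n\) also holds for \((\av_{n,\ell}(B))_{\ell\ge1}\).

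\begin{theorem}\label{thm:sharp}
Let \(B\) be block monotone and let \(n\ge1\).
\begin{enumerate}
\item[(a)] For \(1\le\ell<n\),
\[
  \av_{n,\ell+1}(B)\le\frac{(\ell+1)(n-\ell)}{\ell\,(2n-\ell-1)}\,\av_{n,\ell}(B)\le\frac{\ell+1}{2\ell}\,\av_{n,\ell}(B).
\]
\item[(b)] We have \(\av_{n,1}(B)\ge\frac{n+1}{4n-2}\av_n(B)\).
\item[(c)] The mean number of skew blocks over \(\Av_n(B)\) is at most \(\frac{3n}{n+2}\).
\item[(d)] We have \(\av_{n+1,1}(B)\ge\av_n(B)\).
\end{enumerate}
For \(B=\{123\}\), equality holds in the first inequality of (a), and in (b), (c) and (d).
\end{theorem}

\begin{proof}
For \(m>\ell\),
\[
  \frac{b(m,\ell+1)}{b(m,\ell)}=\frac{\ell+1}{\ell}\cdot\frac{m-\ell}{2m-\ell-1}
  =\frac{\ell+1}{\ell}\left(2+\frac{\ell-1}{m-\ell}\right)^{-1}.
\]
This is weakly increasing in \(m\), and it is at most \(\frac{\ell+1}{2\ell}\). For \(m\le\ell\) we have \(b(m,\ell+1)=0\). Part (a) now follows from \eqref{eq:mixture}.

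Next, \(\sum_{\ell\ge1}T^\ell=C-1\) and \(\sum_{\ell\ge1}\ell\,T^\ell=C^2-C\). Hence, for \(m\ge1\),
\begin{gather*}
  \sum_{\ell\ge1} b(m,\ell)=\Cat_m,\qquad b(m,1)=\Cat_{m-1}=\frac{m+1}{4m-2}\Cat_m,\\
  \sum_{\ell\ge1}\ell\,b(m,\ell)=\Cat_{m+1}-\Cat_m=\frac{3m}{m+2}\Cat_m.
\end{gather*}
The fraction \(\frac{m+1}{4m-2}\) decreases with \(m\) and the fraction \(\frac{3m}{m+2}\) increases, so \eqref{eq:mixture} gives (b) and (c).

For (d), note that \(I=FA\), that \(F\) has nonnegative coefficients, and that \([z]F=1\).

Finally, the \(123\)-avoiders are counted by the Catalan numbers. For \(B=\{123\}\) we therefore have \(I=T\) and \(F=z\), which gives the equalities.
\end{proof}

For \(B=\{1324\}\), part (d) recovers the inequality \eqref{eq:shift} of \cite{Skew26}.

\begin{example}
The numbers \(\av_n(1324)\) for \(1\le n\le7\) are \(1,2,6,23,103,513,2762\). By \eqref{eq:powers},
\begin{align*}
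  I(z)&=z+z^2+3z^3+12z^4+56z^5+289z^6+1604z^7+\cdots,\\
  I(z)^2&=z^2+2z^3+7z^4+30z^5+145z^6+762z^7+\cdots,\\
  F(z)&=z+z^3+5z^4+26z^5+144z^6+842z^7+\cdots.
\end{align*}
The coefficients of \(F\) count the skew indecomposable \(1324\)-avoiders outside the image of the injection in Theorem \ref{thm:framed}.
\end{example}

The Stanley--Wilf limit \(\mu(q)=\lim_n\av_n(q)^{1/n}\) exists and is finite for every pattern \(q\) \cite{Arratia,MT}. Proposition \ref{prop:mixture} gives a quantitative form of the nonrationality argument in \cite[Section 5]{Bona20}.

\begin{corollary}
If \(q\) is block monotone, then
\[
  \sum_{n\ge0}\av_n(q)\,\mu(q)^{-n}\le2.
\]
In particular, the generating function of \(\Av(q)\) is not rational.
\end{corollary}

\begin{proof}
Let \(0<x<1/\mu(q)\). All coefficients involved are nonnegative, so
\[
  \sum_{m\ge0}\Cat_mF(x)^m=A(x)<\infty.
\]
This forces \(F(x)\le\frac14\), and therefore \(A(x)\le C(\frac14)=2\). Now let \(x\) increase to \(1/\mu(q)\). If \(A\) were rational, then by Pringsheim's theorem it would have a pole at this point.
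\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

\paragraph{The remaining patterns}

Problem \ref{prob:bona} is now reduced to the patterns \eqref{eq:exceptional}, and neither of our injections is known to work for them. In the last step of Lemma \ref{lem:avoid}, the pattern \(132546\) could split as \(132\oplus213\), which Lemma \ref{lem:cells} does not rule out. The argument of Section \ref{sec:singleton} needs a single point between the two halves of the pattern.

\begin{problem}
Decide whether \(132546\) is block monotone.
\end{problem}

\paragraph{Collections of patterns}

Bóna \cite{Bona20} observed that \(\{123,132\}\) is not block monotone, although each of its two members is. Theorem \ref{thm:framed} shows that no such failure occurs among framed patterns, because a single injection serves all of them.

\begin{problem}
Characterize the block monotone pairs of skew indecomposable patterns.
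\end{problem}

\end{document}
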